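\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Eigen-convergence of Gaussian graph Laplacians\\ by a partition of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Cheng and Wu on the low-lying eigenpairs of Gaussian graph Laplacians built from $N$ random points of a closed $d$-dimensional submanifold. Vectors are extended to the manifold by a Gaussian partition of unity. Since a product of two Gaussians is a Gaussian at their midpoint, the graph and manifold Dirichlet forms can then be compared one edge at a time. The only probabilistic input is a uniform kernel density estimate. The argument covers the un-normalized, random-walk and density-corrected Laplacians together, and it gives more than the original statement: eigenvalues and eigenvectors both have error $O(\epsilon+\sqrt{\log N/(N\epsilon^{d/2})})$ whenever the bandwidth parameter satisfies $\epsilon\to0$ and $N\epsilon^{d/2}/\log N\to\infty$.
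\end{abstract}

\section{Introduction}

Laplacian Eigenmaps \cite{BN} and Diffusion Maps \cite{CL} describe a dataset by the first few eigenvectors of a graph Laplacian. When the data lie on a manifold, these vectors should approximate eigenfunctions of the Laplace--Beltrami operator. Rates for the action of the matrix on a fixed smooth function appear in \cite{Singer}. Rates for its eigenpairs require control of vectors whose regularity is not known in advance, and were obtained in \cite{BIK,GGHS,CGT,DWW}, among others.

This paper concerns the eigen-convergence theorem of Cheng and Wu for the Gaussian kernel, which they state in three versions \cite[Theorems 5.4, 5.5 and 6.7]{CW}. Their proof combines the short-time expansion and Gaussian decay of the manifold heat kernel, a V-statistic bound for the Dirichlet form, and point-wise convergence of the graph Laplacian. The eigenvalue lower bound is first proved crudely and then refined through the eigenvectors, and the steps are repeated for each normalization. The proof below is simpler in three respects.

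\begin{itemize}
\item The geometry reduces to one Gaussian integral in a graph chart (Lemma \ref{lem:gauss}). No heat kernel or transport map is used.
\item The probability reduces to the scalar Bernstein inequality for a kernel density estimator (Lemma \ref{lem:kde}). Point-wise convergence of the Laplacian and V-statistics are not needed.
\item One deterministic estimate (Proposition \ref{prop:interp}) gives both eigenvalue bounds at the final rate, and then the eigenvector bound. It applies to all three Laplacians and to eigenvalues of any multiplicity.
\end{itemize}

Section \ref{sec:prelim} contains the two lemmas and Section \ref{sec:interp} the deterministic estimate. Eigen-convergence is proved in Section \ref{sec:eigen} for uniform density and in Section \ref{sec:dc} for general density. We take for granted only Bernstein's inequality, local charts and tubular neighborhoods, and the spectral theorem with its min-max formula.

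\medskip\noindent
{\bf Notations.} Throughout, $N\ge3$, $\epsilon>0$, and
\[
\eta:=\epsilon+\sqrt{\frac{\log N}{N\epsilon^{d/2}}}.
\]
The constants $c,C>0$ and those in $O(\cdot)$ and $\Theta(\cdot)$ may depend on the manifold, the density, and the fixed smooth functions and eigenvalue indices under discussion. They do not depend on $N$, $\epsilon$, the sample, or the vector being estimated. We always assume that $\eta$ is below a small constant of this kind, which forces $N$ to be large. We write $|\cdot|$ for the ambient Euclidean norm, $\|\cdot\|_2$ for that of $\R^N$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the inner product and norm of $L^2(\calM,dV)$. Unmarked integrals are over $\calM$ against the volume measure $dV$.

\subsection{Overview of main results}

Table \ref{tab:summary} compares Theorems \ref{thm:uniform} and \ref{thm:dc} with the statements in \cite{CW}.

\begin{table}[t]
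\centering\small
\caption{Bounds for finitely many low-lying eigenpairs as $\epsilon\to0$. They apply to $L_{un}$ and $L_{rw}$ for uniform $p$, and to $\tilde L_{rw}$ for general $p$. The constant $c_K>0$ is that of \cite{CW}.}
\label{tab:summary}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
\hline
 & Cheng and Wu \cite{CW} & This paper\\
\hline
Condition on $\epsilon$ & $N\epsilon^{d/2+2}>c_K\log N$ & $N\epsilon^{d/2}\ge C\log N$\\
Eigenvalue error & $O(\eta)$ & $O(\eta)$\\
Eigenvector error (2-norm) & $O\big(\epsilon+\sqrt{\log N/(N\epsilon^{d/2+1})}\big)$ & $O(\eta)$\\
Failure probability & $O(N^{-9})$ & at most $N^{-10}$\\
\hline
\end{tabular}
\end{table}

\subsubsection{Set-up and assumptions}

The data model is that of \cite{CW}.

\begin{assumption}[Data]\label{as:data}
$\calM\subset\R^n$ is a smooth, compact, connected submanifold of dimension $d\ge1$ without boundary. The points $x_1,\dots,x_N$ are independent, with a smooth positive density $p$ relative to $dV$.
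\end{assumption}

The Gaussian kernel, the affinity matrix $W$ and the diagonal degree matrix $D$ are given by
\[
K_t(x,y)=(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}\quad(x,y\in\R^n),
\qquad W_{ij}=K_\epsilon(x_i,x_j),\qquad D_i=\sum_jW_{ij}.
\]
We also put $\rho_Xf=(f(x_i))_{i=1}^N$ and $m_i=1/(Np(x_i))$, so that $\sum_im_i\le C$.

\subsubsection{The interpolation mapping}

For $u\in\R^N$, define a smooth function $Iu$ on $\calM$ by
\begin{equation}\label{eq:I}
Iu(x)=\sum_i\pi_i(x)u_i,\qquad
\pi_i(x)=\frac{m_iK_{\epsilon/2}(x,x_i)}{\sum_jm_jK_{\epsilon/2}(x,x_j)}.
\end{equation}
The $\pi_i$ are positive and sum to one. The gradient of $Iu$ is a sum over pairs $(i,j)$, in which $u_i-u_j$ carries the weight $\pi_i\pi_j$. By the parallelogram law,
\begin{equation}\label{eq:product}
K_{\epsilon/2}(x,x_i)\,K_{\epsilon/2}(x,x_j)
=W_{ij}\,K_{\epsilon/4}\Big(x,\frac{x_i+x_j}{2}\Big),
\end{equation}
so integrating that weight in $x$ brings out the affinity of the edge $(i,j)$.

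The denominator in \eqref{eq:I} matters. The heat interpolation of \cite{CW} does not preserve constants. As a result, fluctuations of the empirical density enter the Rayleigh quotient additively and are divided by $\epsilon$, which is why the first lower bound there is crude. With \eqref{eq:I} they enter only as factors $1+O(\eta)$.

\subsubsection{Road-map of analysis}

On the event of Lemma \ref{lem:kde}, the proof has three deterministic steps.
\begin{itemize}
\item[-] Step 1. The mapping $I$ is bounded in energy. Against a fixed smooth function, it preserves the inner product and the Dirichlet form up to $O(\eta)$.
\item[-] Step 2. Sampled eigenfunctions therefore solve the graph eigenvalue equation weakly, up to $O(\eta)$. The energy bound rules out extra low eigenvalues, and the eigenvalue rate follows.
\item[-] Step 3. Testing the weak equation with one vector gives the eigenvector rate.
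\end{itemize}

\subsection{More related works}

Comparing Dirichlet forms through an interpolation mapping is the method of Burago, Ivanov and Kurylev \cite{BIK}. It was carried over to random samples by optimal transport in \cite{GGHS,CGT}. Our use of \eqref{eq:product}, itself a classical identity, is modeled on the use of the semigroup law in \cite{CW}. The mapping \eqref{eq:I} is a weighted Nadaraya--Watson or Shepard average \cite{Nadaraya,Watson,Shepard}. Bounding the gradient of a normalized kernel average by a nonlocal energy is a step in the point integral method \cite{SS}. The covariance formula for the gradient of a Gaussian average is also known; see \cite{MC} for a version in manifold learning. Step 3 adapts the usual residual and spectral gap argument, as used in \cite{CGT,CW}.

The idea of measuring the graph Laplacian residual in the dual of the energy norm comes from Garc\'ia Trillos, Li and Venkatraman \cite{GLV}. For compactly supported kernels they obtain the rate $N^{-2/(d+4)}$, up to logarithms, for eigenvalues and eigenvectors. The exponent in Remark \ref{rk:rate} is therefore not new. Their proof rests on a multiscale Poincar\'e inequality. Divol \cite{Divol} simplifies that argument with spline systems and extends it to metric measure spaces, comparing empirical and population operators at a fixed bandwidth. For the Gaussian kernel, \eqref{eq:product} gives the dual-norm bound by a computation at a single scale. We have not seen this computation elsewhere.

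Wahl \cite{Wahl} treats the Gaussian kernel and uniform density by heat kernel PCA and the operator Bernstein inequality. His bounds track the eigenvalue index, but their stochastic term $\sqrt{\log N/(N\epsilon^{d/2+2})}$ does not recover \cite{CW}. He conjectures that higher-order expansions lead to the order $N^{-1/2}\epsilon^{-d/4}$. We obtain that order for fixed indices, up to a logarithm, by a different route. Such expansions are developed for kernel matrices in \cite{SW}, with the heat kernel of the sphere as an example. Bae and Polonik \cite{BP} use operator perturbation theory and the heat kernel to derive first-order expansions and limit laws under uniform sampling.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph and manifold Laplacians}

Let $0=\mu_1<\mu_2\le\cdots\to\infty$ be the eigenvalues of $-\Delta$ on $\calM$, and fix an orthonormal basis of smooth eigenfunctions $\psi_k$. Let $\tilde W=D^{-1}WD^{-1}$, with degree matrix $\tilde D$. The three matrices of \cite{CW} are
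\[
L_{un}=\frac{D-W}{\epsilon Np}\quad(p\text{ constant}),\qquad
L_{rw}=\frac{\Id-D^{-1}W}{\epsilon},\qquad
\tilde L_{rw}=\frac{\Id-\tilde D^{-1}\tilde W}{\epsilon}.
\]
Each has the form
\begin{equation}\label{eq:L}
(Lu)_i=\frac1{\epsilon a_i}\sum_jb_{ij}(u_i-u_j),\qquad a_i>0,\quad b_{ij}=b_{ji}>0.
\end{equation}
For any such $L$, set
\[
\langle u,v\rangle_a=\sum_ia_iu_iv_i,\qquad
E(u,v)=\langle Lu,v\rangle_a=\frac1{2\epsilon}\sum_{i,j}b_{ij}(u_i-u_j)(v_i-v_j).
\]
Write $\|u\|_a^2=\langle u,u\rangle_a$, $E(u)=E(u,u)$ and $\|u\|_E^2=\|u\|_a^2+E(u)$. Since $E$ is symmetric and non-negative, $L$ has eigenvalues $0=\lambda_1\le\cdots\le\lambda_N$. We let $v_1,\dots,v_N$ be any corresponding $\langle\cdot,\cdot\rangle_a$-orthonormal eigenbasis.

\subsection{Gaussian kernel on $\calM$}

We use two standard facts about compact submanifolds. First, a function in $C^\infty(\calM)$ extends to one in $C_c^\infty(\R^n)$ that is constant along short normal segments. We always use such an extension. Its Euclidean gradient on $\calM$ is the manifold gradient.

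Second, there is $r_0>0$ with the following property. Given $y\in\calM$, take Cartesian coordinates with origin $y$ and $T_y\calM=\R^d\times\{0\}$. Then $\calM$ contains a graph
\begin{equation}\label{eq:chart}
U_y=\{(w,g(w)):|w|<r_0\},\qquad |g(w)|\le C|w|^2,\qquad dV=(1+O(|w|^2))\,dw,
\end{equation}
and the rest of $\calM$ is at distance at least $r_0$ from $y$. The constants are uniform in $y$. It follows that
\begin{equation}\label{eq:mid}
\dist\big((y+y')/2,\calM\big)\le C|y-y'|^2,\qquad y,y'\in\calM.
\end{equation}
Indeed, if $y'=(w,g(w))\in U_y$, compare the midpoint with $(w/2,g(w/2))$. Otherwise $|y-y'|\ge r_0$, and we compare it with $y$.

Powers of the distance can be absorbed by doubling the time. Since $K_t/K_{2t}=2^{d/2}e^{-|x-y|^2/(8t)}$,
\begin{equation}\label{eq:absorb}
|x-y|^qK_t(x,y)\le C_q\,t^{q/2}K_{2t}(x,y),\qquad q\ge0.
\end{equation}
The next lemma is the usual Gaussian integral estimate, cf.\ \cite{CL}, with the center allowed to leave $\calM$.

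\begin{lemma}\label{lem:gauss}
Fix $F\in C_c^\infty(\R^n)$. For $0<t\le1$, $z\in\R^n$ and $s=\dist(z,\calM)$,
\[
\int K_t(\cdot,z)\le C,\qquad \int K_t(\cdot,z)F=F(z)+O(t+s^2/t).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:chart} at a point $y\in\calM$ nearest to $z$, so that $z=(0,\nu)$ with $|\nu|=s$. For $x\in\calM\setminus U_y$ we have $r_0\le|x-y|\le2|x-z|$, so this region contributes $O(t)$ to both integrals. For $x=(w,g(w))\in U_y$,
\[
K_t(x,z)=G_t(w)\theta(w),\qquad G_t(w)=(4\pi t)^{-d/2}e^{-|w|^2/(4t)},\qquad
\theta(w)=e^{-|g(w)-\nu|^2/(4t)}.
\]
As $\theta\le1$, the first claim follows. Moreover $1-\theta\le C(|w|^4+s^2)/t$, and $x$ is within $C|w|^2+s$ of $z+(w,0)$. Hence
\[
\theta(w)F(x)\frac{dV}{dw}
=F(z)+\nabla F(z)\cdot(w,0)+O\Big(|w|^2+s+\frac{|w|^4+s^2}{t}\Big).
\]
On the ball $|w|<r_0$, the density $G_t$ has mass $1-O(t)$, first moment zero, second moment $O(t)$ and fourth moment $O(t^2)$. Integrate against it and use $s\le t+s^2/t$.
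\end{proof}

\begin{lemma}[Kernel density estimate]\label{lem:kde}
Under Assumption \ref{as:data}, with probability at least $1-N^{-10}$, for all $x\in\calM$ and $t\in\{\epsilon/2,\epsilon,2\epsilon\}$,
\begin{equation}\label{eq:kde}
\sum_jm_jK_t(x,x_j)=1+O(\eta),\qquad \frac1N\sum_jK_t(x,x_j)=p(x)+O(\eta).
\end{equation}
In particular, $m_iD_i=1+O(\eta)$ for all $i$.
\end{lemma}

\begin{proof}
Bernstein's inequality \cite[Section 2.8]{BLM} states that the average $\bar Y$ of $N$ i.i.d.\ variables with values in $[0,B]$ and variance at most $\sigma^2$ satisfies
\[
\Pr\big(|\bar Y-\mathbb E\bar Y|>\tau\big)\le2\exp\Big(-\frac{N\tau^2}{2\sigma^2+2B\tau/3}\Big),\qquad\tau>0.
\]
Fix $x$ and $t$, and let $Y_j=K_t(x,x_j)F(x_j)$ with $F=1/p$ or $F=1$. By Lemma \ref{lem:gauss} with $s=0$, the mean is $F(x)p(x)+O(\epsilon)$. We may take $B=C\epsilon^{-d/2}$ and $\sigma^2=B\,\mathbb EY_1\le C\epsilon^{-d/2}$. For $\tau=A\eta\le1$, the probability above is then at most $2N^{-cA^2}$.

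Take an $N^{-3}$-net of $\calM$ with $O(N^{3d})$ points. For a large enough constant $A$, a union bound over the net and the six choices of $(t,F)$ gives failure probability at most $N^{-10}$. Finally, $\eta\le1$ implies $\epsilon^{-d/2}\le N$, so $\bar Y$ is Lipschitz in $x$ with constant $C\epsilon^{-(d+1)/2}\le CN^2$. Passing from the net to all of $\calM$ costs $O(1/N)=O(\eta)$.
\end{proof}

\section{Interpolation estimates in Step 1}\label{sec:interp}

From here to the end of Section \ref{sec:vec}, the points are fixed and $L$ is any matrix of the form \eqref{eq:L} that satisfies the following condition. It is checked for the three Laplacians in Sections \ref{sec:rate} and \ref{sec:dc}.

\begin{assumption}[Weights]\label{as:weights}
The bounds \eqref{eq:kde} hold and, uniformly in $i$ and $j$,
\[
a_i=m_i(1+O(\eta)),\qquad b_{ij}=m_im_jW_{ij}(1+O(\eta)).
\]
\end{assumption}

\begin{proposition}[Stability and consistency of $I$]\label{prop:interp}
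Under Assumption \ref{as:weights}, every $u\in\R^N$ satisfies
\begin{equation}\label{eq:stab}
\|Iu\|^2\ge(1-C\eta)\|u\|_a^2-C\epsilon E(u),\qquad \|\nabla Iu\|^2\le CE(u).
\end{equation}
For each fixed $\psi\in C^\infty(\calM)$, it also satisfies
\begin{align}
|\langle Iu,\psi\rangle-\langle u,\rho_X\psi\rangle_a|&\le C_\psi\,\eta\,\|u\|_a,\label{eq:mass}\\
|\langle\nabla Iu,\nabla\psi\rangle-E(u,\rho_X\psi)|&\le C_\psi\,\eta\,E(u)^{1/2}.\label{eq:form}
\end{align}
\end{proposition}

We first integrate $\pi_i$ and $\pi_i\pi_j$. Write $r_{ij}=|x_i-x_j|$ and $z_{ij}=(x_i+x_j)/2$.

\begin{lemma}\label{lem:pi}
Under Assumption \ref{as:weights}, $\int\pi_i\pi_j\le Cb_{ij}$. For each fixed $F\in C_c^\infty(\R^n)$,
\[
\int\pi_iF=a_i\big(F(x_i)+O(\eta)\big),\qquad
\int\pi_i\pi_jF=b_{ij}\big(F(z_{ij})+O(\eta+r_{ij}^4/\epsilon)\big).
\]
\end{lemma}

\begin{proof}
The denominator in \eqref{eq:I} is $1+O(\eta)$. With \eqref{eq:product}, this gives, uniformly on $\calM$,
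\[
\pi_i=(1+O(\eta))\,a_iK_{\epsilon/2}(\cdot,x_i),\qquad
\pi_i\pi_j=(1+O(\eta))\,b_{ij}K_{\epsilon/4}(\cdot,z_{ij}).
\]
Apply Lemma \ref{lem:gauss}, with $s=0$ at $x_i$ and, by \eqref{eq:mid}, $s\le Cr_{ij}^2$ at $z_{ij}$. The first bound of that lemma controls the contribution of the $O(\eta)$ terms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:interp}]
For each $x$, the numbers $\pi_i(x)$ form a probability vector. The variance of $u$ under it is
\begin{equation}\label{eq:var}
\Gamma:=\sum_i\pi_i(u_i-Iu)^2=\sum_i\pi_iu_i^2-(Iu)^2=\frac12\sum_{i,j}\pi_i\pi_j(u_i-u_j)^2.
\end{equation}
Let $P_x$ be the orthogonal projection onto $T_x\calM$. The Euclidean gradient of $\log K_{\epsilon/2}(x,x_i)$ is $(x_i-x)/\epsilon$. The quotient rule thus expresses the manifold gradient of $Iu$ as a covariance:
\begin{equation}\label{eq:grad}
\nabla Iu=\frac1\epsilon\sum_i\pi_i(u_i-Iu)P_x(x_i-x)
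=\frac1{2\epsilon}\sum_{i,j}\pi_i\pi_j(u_i-u_j)P_x(x_i-x_j).
\end{equation}

\medskip\noindent
\underline{Proof of \eqref{eq:stab}.}
The last expression in \eqref{eq:var} and Lemma \ref{lem:pi} give $\int\Gamma\le C\epsilon E(u)$. The first inequality follows, because $\|Iu\|^2=\sum_iu_i^2\int\pi_i-\int\Gamma$ and $\int\pi_i=a_i(1+O(\eta))$. Next, by \eqref{eq:absorb} and \eqref{eq:kde},
\[
\sum_i\pi_i|x_i-x|^2\le C\epsilon\sum_im_iK_\epsilon(x,x_i)\le C\epsilon.
\]
Cauchy--Schwarz in the first sum of \eqref{eq:grad} now gives $|\nabla Iu|^2\le C\Gamma/\epsilon$. Integrating proves the second inequality.

\medskip\noindent
\underline{Proof of \eqref{eq:mass}.}
By Lemma \ref{lem:pi}, the left side is at most $C_\psi\eta\sum_ia_i|u_i|$. Use Cauchy--Schwarz and $\sum_ia_i\le C$.

\medskip\noindent
\underline{Proof of \eqref{eq:form}.}
Taylor expansion in $\R^n$ about the midpoint gives
\[
(x_i-x_j)\cdot\nabla\psi(z_{ij})=\psi(x_i)-\psi(x_j)+O(r_{ij}^3),
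\]
since the quadratic terms cancel. Apply Lemma \ref{lem:pi} to the components of $\nabla\psi$, and use $r_{ij}^2\le\epsilon+r_{ij}^4/\epsilon$ and $\epsilon\le\eta$. We obtain
\[
\int\pi_i\pi_j\,(x_i-x_j)\cdot\nabla\psi=b_{ij}\big(\psi(x_i)-\psi(x_j)+e_{ij}\big),
\qquad |e_{ij}|\le C_\psi\,\eta\,r_{ij}\big(1+r_{ij}^4/\epsilon^2\big).
\]
Pair the second sum of \eqref{eq:grad} with $\nabla\psi$. This vector is tangent to $\calM$, so $P_x$ drops out, and
\[
|\langle\nabla Iu,\nabla\psi\rangle-E(u,\rho_X\psi)|
=\Big|\frac1{2\epsilon}\sum_{i,j}b_{ij}(u_i-u_j)e_{ij}\Big|
\le E(u)^{1/2}\Big(\frac1{2\epsilon}\sum_{i,j}b_{ij}e_{ij}^2\Big)^{1/2}.
\]
Finally, by \eqref{eq:absorb} with $q=2$ and $q=10$, and then by \eqref{eq:kde},
\[
\frac1{2\epsilon}\sum_{i,j}b_{ij}e_{ij}^2
\le C_\psi\,\eta^2\sum_im_i\sum_jm_jK_{2\epsilon}(x_i,x_j)\le C_\psi\,\eta^2.\qedhere
\]
\end{proof}

\section{Steps 2--3 and eigen-convergence}\label{sec:eigen}

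Put $f_l=\rho_X\psi_l$. Green's formula gives $\langle\nabla Iu,\nabla\psi_l\rangle=\mu_l\langle Iu,\psi_l\rangle$. Together with \eqref{eq:mass} and \eqref{eq:form}, this yields the weak eigenvalue equation
\begin{equation}\label{eq:res}
|E(u,f_l)-\mu_l\langle u,f_l\rangle_a|\le C_l\,\eta\,\|u\|_E\qquad\text{for all }u\in\R^N.
\end{equation}
Since $I\mathbf 1=1$, taking $u=\mathbf 1$ and $\psi=\psi_j\psi_l$ in \eqref{eq:mass} gives, for fixed $j$ and $l$,
\begin{equation}\label{eq:gram}
\langle f_j,f_l\rangle_a=\delta_{jl}+O(\eta).
\end{equation}

\subsection{Step 2: eigenvalue upper and lower bounds}

\begin{proposition}\label{prop:val}
Under Assumption \ref{as:weights}, $|\lambda_k-\mu_k|\le C\eta$ for each fixed $k$.
\end{proposition}

\begin{proof}
\underline{Upper bound.}
Let $j,l\le k$. By \eqref{eq:gram} and \eqref{eq:res} with $u=f_l$, we have $\|f_l\|_E^2\le C+C\eta\|f_l\|_E$, so $\|f_l\|_E\le C$. Taking $u=f_j$ then gives $E(f_j,f_l)=\mu_l\delta_{jl}+O(\eta)$. By \eqref{eq:gram}, the span of $f_1,\dots,f_k$ has dimension $k$, and $E(u)\le(\mu_k+C\eta)\|u\|_a^2$ on it. The min-max formula gives $\lambda_k\le\mu_k+C\eta$.

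\medskip\noindent
\underline{Lower bound.}
By counting dimensions, there is $u\in\operatorname{span}(v_1,\dots,v_k)$ with $\|u\|_a=1$ such that $Iu$ is orthogonal to $\psi_1,\dots,\psi_{k-1}$. We have $E(u)\le\lambda_k\le\mu_k+1$. Hence \eqref{eq:stab} gives $\|Iu\|^2\ge1/2$ and $\|\nabla Iu\|^2\le C_0$ for a constant $C_0$.

Fix $J\ge k$ with $\mu_J\ge4C_0$. This index does not depend on $N$, $\epsilon$ or the sample. Since $\sum_{l>J}\langle Iu,\psi_l\rangle^2\le\|\nabla Iu\|^2/\mu_J\le1/4$, we get
\[
\sum_{l=k}^J\langle Iu,\psi_l\rangle^2\ge\frac14.
\]
So some $l$ with $k\le l\le J$ has $|\langle Iu,\psi_l\rangle|\ge1/(2\sqrt J)$. For small $\eta$, \eqref{eq:mass} gives $|\langle u,f_l\rangle_a|\ge1/(4\sqrt J)$. By Cauchy--Schwarz, some $j\le k$ then has $|\langle v_j,f_l\rangle_a|\ge1/(4\sqrt{kJ})$. Testing \eqref{eq:res} with $v_j$ gives
\[
|\lambda_j-\mu_l|\,|\langle v_j,f_l\rangle_a|\le C\eta\sqrt{1+\lambda_j}\le C\eta.
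\]
Therefore $\lambda_k\ge\lambda_j\ge\mu_l-C\eta\ge\mu_k-C\eta$.
\end{proof}

\subsection{Step 3: eigenvector consistency}\label{sec:vec}

\begin{proposition}\label{prop:vec}
Fix an eigenvalue $\mu$ of $-\Delta$ and let $S=\{k:\mu_k=\mu\}$. Under Assumption \ref{as:weights}, the $\mu$-eigenspace has an orthonormal basis $(\psi'_k)_{k\in S}$ such that
\[
\|v_k-\rho_X\psi'_k\|_E\le C\eta,\qquad k\in S.
\]
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:val} to the indices up to $1+\max S$. Since the $\lambda_j$ are ordered, $|\lambda_j-\mu|\ge c$ for all $j\notin S$. For these $j$ it follows that $1+\lambda_j\le C|\lambda_j-\mu|$.

For $k\in S$, expand $f_k=\sum_jc_{kj}v_j$, and put
\[
h_k=\sum_{j\notin S}c_{kj}v_j,\qquad u=\sum_{j\notin S}\operatorname{sign}(\lambda_j-\mu)\,c_{kj}v_j.
\]
Then $\|u\|_E=\|h_k\|_E$, and \eqref{eq:res} gives
\[
\|h_k\|_E^2\le C\sum_{j\notin S}|\lambda_j-\mu|\,c_{kj}^2
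=C\big(E(u,f_k)-\mu\langle u,f_k\rangle_a\big)\le C\eta\|h_k\|_E.
\]
Thus $\|h_k\|_E\le C\eta$. By \eqref{eq:gram}, the square matrix $A=(c_{kj})_{k,j\in S}$ satisfies $AA^T=\Id+O(\eta)$. Hence $Q=(AA^T)^{-1/2}A$ is orthogonal and $A=Q+O(\eta)$. Since $\|v_j\|_E\le C$ for $j\in S$, we get $\|f_k-\sum_{j\in S}Q_{kj}v_j\|_E\le C\eta$. Multiplying by $Q^T$ proves the claim with $\psi'_j=\sum_{k\in S}Q_{kj}\psi_k$.
\end{proof}

\subsection{Eigen-convergence rate}\label{sec:rate}

The eigenvectors in the next two theorems are normalized as in \cite{CW}.

\begin{theorem}[Eigen-convergence of $L_{un}$ and $L_{rw}$]\label{thm:uniform}
Let Assumption \ref{as:data} hold with $p$ uniform, and fix $k_{max}$. There are $\eta_0,C>0$, depending only on $\calM$ and $k_{max}$, such that if $\eta\le\eta_0$, the following holds with probability at least $1-N^{-10}$.

Let $(\lambda_k,u_k)$ be the ordered eigenpairs of $L_{un}$ with $u_k^Tu_l=\delta_{kl}$, or those of $L_{rw}$ with $u_k^TDu_l=Np\,\delta_{kl}$. Then there are orthonormal functions $\psi'_k$ with $-\Delta\psi'_k=\mu_k\psi'_k$ such that, for $k\le k_{max}$,
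\[
|\lambda_k-\mu_k|\le C\eta,\qquad
\Big\|u_k-\frac{\rho_X\psi'_k}{\sqrt{Np}}\Big\|_2\le C\eta,\qquad
\big|\|u_k\|_2-1\big|\le C\eta.
\]
If $\mu_k$ is simple, then $\psi'_k=\pm\psi_k$.
\end{theorem}

\begin{proof}
Work on the event of Lemma \ref{lem:kde}. Here $m_i=1/(Np)$ and $D_i=Np(1+O(\eta))$. Both matrices have the form \eqref{eq:L} with $b_{ij}=W_{ij}/(Np)^2$, where $a_i=1/(Np)$ for $L_{un}$ and $a_i=D_i/(Np)^2$ for $L_{rw}$. So Assumption \ref{as:weights} holds. In both cases the vectors $v_k=\sqrt{Np}\,u_k$ are $\langle\cdot,\cdot\rangle_a$-orthonormal, and $\|u\|_2^2=(1+O(\eta))Np\,\|u\|_a^2$ for all $u$. Apply Propositions \ref{prop:val} and \ref{prop:vec}.
\end{proof}

\section{Density-corrected graph Laplacian}\label{sec:dc}

Steps 1--3 did not require $p$ to be uniform, so only the weights remain to be checked.

\begin{theorem}[Eigen-convergence of $\tilde L_{rw}$]\label{thm:dc}
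Let Assumption \ref{as:data} hold, and fix $k_{max}$. There are $\eta_0,C>0$, depending only on $\calM$, $p$ and $k_{max}$, such that if $\eta\le\eta_0$, the following holds with probability at least $1-N^{-10}$.

Let $(\lambda_k,u_k)$ be the ordered eigenpairs of $\tilde L_{rw}$ with $Nu_k^T\tilde Du_l=\delta_{kl}$. Then there are orthonormal functions $\psi'_k$ with $-\Delta\psi'_k=\mu_k\psi'_k$ such that, for $k\le k_{max}$,
\[
|\lambda_k-\mu_k|\le C\eta,\qquad
\Big\|u_k-\frac{\rho_X\psi'_k}{\sqrt N}\Big\|_2\le C\eta,\qquad
C^{-1}\le\|u_k\|_2\le C.
\]
If $\mu_k$ is simple, then $\psi'_k=\pm\psi_k$.
\end{theorem}

\begin{proof}
On the event of Lemma \ref{lem:kde}, $1/D_i=m_i(1+O(\eta))$. The matrix $\tilde L_{rw}$ has the form \eqref{eq:L} with
\[
b_{ij}=\frac{W_{ij}}{D_iD_j}=m_im_jW_{ij}(1+O(\eta)),\qquad
a_i=\tilde D_i=\sum_jb_{ij}=m_i(1+O(\eta)),
\]
where the last equality uses \eqref{eq:kde} at $x=x_i$, $t=\epsilon$. So Assumption \ref{as:weights} holds. The vectors $v_k=\sqrt N\,u_k$ are $\langle\cdot,\cdot\rangle_a$-orthonormal, and $\|u\|_2^2=\Theta(N\|u\|_a^2)$ for all $u$. Apply Propositions \ref{prop:val} and \ref{prop:vec}.
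\end{proof}

\begin{remark}[Recovering the statements of Cheng and Wu]
Theorems 5.4, 5.5 and 6.7 of \cite{CW} assume simple eigenvalues, $\epsilon\to0$, and $\epsilon^{d/2+2}>c_K\log N/N$. Then $\eta\le(1+c_K^{-1/2})\epsilon\to0$, so Theorems \ref{thm:uniform} and \ref{thm:dc} apply for large $N$. The eigenvalue bounds agree. Our eigenvector bound implies theirs because $\epsilon\le1$, and their scalars $\alpha_k$ with $|\alpha_k|=1+o(1)$ can be taken to be $\pm1$. Each of their failure probabilities exceeds $N^{-10}$. The extension to multiple eigenvalues in \cite[Remark 5]{CW} is included as well.
\end{remark}

\begin{remark}[Choice of $\epsilon$]\label{rk:rate}
For $\epsilon=\Theta((\log N/N)^{1/(d/2+2)})$, eigenvalues and eigenvectors both have error $O((\log N/N)^{1/(d/2+2)})$. The best eigenvector exponent in \cite{CW} is $1/(d/2+3)$, at a larger bandwidth.
\end{remark}

\section{Discussion}

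Independence of the samples was used only in Lemma \ref{lem:kde}. The rest of the proof applies to any point set that satisfies \eqref{eq:kde} for some small $\eta\ge\epsilon$. The resulting range $N\epsilon^{d/2}\gg\log N$ is the extension toward the connectivity scale proposed in \cite[Section 8]{CW}.

Like the eigen-convergence proof of \cite{CW}, ours is specific to the Gaussian kernel, here through \eqref{eq:product} and \eqref{eq:grad}. The intermediate point-wise and Dirichlet form theorems of \cite{CW} hold for more general kernels; we bypass them and do not reprove them. We have not tracked the dependence on $k_{max}$, and we make no claim that the 2-norm rate is sharp.

\end{document}
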